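\documentclass[aps,onecolumn,amssymb,pra]{revtex4-1}
\usepackage{amsmath}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\tr}{\operatorname{tr}}
\allowdisplaybreaks

\begin{document}
\title{Continuum and half-frequency satellite in the dynamic response of spin-2 bosons in one-dimensional optical lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the dynamic spin structure factor of the chain that describes a Mott insulator of spin-2 bosons. Earlier simulations showed one excitation line and a weak background close to the SU(5)-symmetric point. We determine this background and the wings of the line exactly to leading order in the distance $g$ from that point. The results are proved for the infinite chain, without assuming long-range order, in every direction strictly outside the mean-field ferromagnetic sector. The background has weight of order $g^{3/2}$. It consists of a two-magnon continuum and a satellite at half the frequency of the line, whose weight is independent of momentum. The wings have weight of order $g^{1/2}$ and trace the momentum distribution of the zero-point fluctuations. We give closed formulas on both the dimerized and the trimerized side and discuss the parameters of $^{87}$Rb and $^{23}$Na.
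\end{abstract}

\maketitle

\section{Introduction}
Mott insulators of atoms in optical lattices~\cite{Greiner} give access to magnetic models that are rare in solids. With one spin-2 boson per site, virtual hopping produces a spin-2 model whose mean-field phases are ferromagnetic, nematic and cyclic, as in the condensate~\cite{Ciobanu}. In one dimension, density-matrix renormalization-group calculations find dimerized and trimerized phases in place of the last two~\cite{Chen1,Chen2}. The phases meet at a point with SU(5) symmetry. Atoms with weakly spin-dependent interactions, such as $^{87}$Rb, lie close to it.

Lange, Ejima and Fehske~\cite{Lange} computed the dynamic spin structure factor of this chain with matrix-product states. Near the SU(5) point they found one dominant line in both phases, and they reported a broad continuum below it in the dimerized phase. Analytical work has not, to our knowledge, determined the weight outside the line. Linear spin-wave theory~\cite{Papanicolaou} assumes an ordered state and yields sharp lines. Sigma models~\cite{Ivanov} describe only low energies. Proofs of dimerization in O($n$) chains~\cite{BMNU,BR} concern large $n$ and do not give the response function. Spin-wave theory has been justified for the Heisenberg ferromagnet itself, for the free energy~\cite{CGS,NS} and for two-magnon wave packets~\cite{KNPP}.

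The aim of this paper is to obtain the missing weight, with a proof, as the SU(5) point is approached. Two known mechanisms enter. One is the two-magnon bound state~\cite{Bethe}, which Keselman, Balents and Starykh~\cite{KBS} identified in the response of nearly saturated chains in a field. The other is the impulse approximation of Hohenberg and Platzman~\cite{HP}, which relates a line shape to a momentum distribution. We show that both become exact in the present zero-field problem, and we compute their coefficients.

\section{Model and method}
We consider the infinite chain
\begin{equation}
H=\sum_j\sum_{n=0,2,4}\epsilon_nP^n_{j,j+1},
\end{equation}
where $P^n$ projects onto total spin $n$. The couplings are parametrized by $\epsilon_n=J(-1+gw_n)$, with
\begin{equation}
w_0=c_0-6c_1+5c_2,\qquad w_2=c_0-3c_1,\qquad w_4=c_0+4c_1,\qquad c_0=\max(-c_2,0).
\end{equation}
We set $J=1$, fix the direction $(c_1,c_2)$, and let $g=\eta^2\to0^+$. We assume that $c_1>0$ or $c_2<4c_1$. This excludes only the mean-field ferromagnetic sector and its boundary.

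Let $\mathcal P_{ij}$ exchange two sites, and put $p_{ij}=(1-\mathcal P_{ij})/2$ and $p_j=p_{j,j+1}$. Up to a constant,
\begin{equation}
H=H_0+g\sum_jw_{j,j+1},\qquad H_0=\sum_jp_j,\qquad w=\sum_nw_nP^n .
\end{equation}
Brackets $\av{\cdot}$ denote any translation-invariant state that minimizes the energy density $E=\av{p_0+gw_{0,1}}$. A dimerized state enters through the average of its two translates. Such a minimizer is a ground state~\cite{BKR}. It is represented by a vector $\Omega$, with $HY\Omega=[H,Y]\Omega$ for local $Y$. The translation to the right, $U=e^{-iK}$, commutes with $H$.

\emph{Mean-field states.} We write a spin-2 state as a traceless symmetric $3\times3$ matrix $\psi$ with $\tr\psi^\dagger\psi=1$. Then
\begin{equation}
V(\psi):=\av{\psi\otimes\psi,\,w\,\psi\otimes\psi}=c_1|\av{\mathbf S}_\psi|^2+c_2|\tr\psi^2|^2+c_0\ \ge0 .
\end{equation}
For $c_2\ge0$ the inequality is evident. For $c_2<0$, choose the phase so that $\psi=u+iv$ with $u,v$ real and orthogonal. Then $|\av{\mathbf S}_\psi|\le4\|u\|\|v\|$ and $1-|\tr\psi^2|^2=4\|u\|^2\|v\|^2$. Hence $V\ge0$, and its zeros are the real states.

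In every case $V$ has zeros, so $E\le0$, and they satisfy $\av{\mathbf S}_\psi=0$. This condition says that the real and imaginary parts of $\psi$ commute. In suitable axes $\psi$ is therefore diagonal, and $S^a\psi=\sqrt{\lambda_a}\,e_a$ for $a=1,2,3$, with orthonormal off-diagonal matrices $e_a$. Here $\lambda_1=2|\psi_{22}-\psi_{33}|^2$ and cyclically, so that
\begin{equation}
0\le\lambda_a\le4,\qquad \sum_a\lambda_a=6,\qquad \sum_a\lambda_a^2=12+6|\tr\psi^2|^2\le18 .\label{lam}
\end{equation}
We complete the orthonormal basis by $e_4$ and set $\lambda_4=0$. For $c_2<0$ we take $\psi$ real and all $e_a$ imaginary. For $c_2>0$ we take $e_4=\bar\psi$. Such a choice of axes, $\psi$ and $e_a$ is called a \emph{frame}. The frames form a compact set.

To second order in a displacement $\sum_a\phi_ae_a$, the function $V$ equals
\begin{equation}
V_2(\phi)=\sum_{a=1}^4\mu_a(\phi_a+\bar\phi_a)^2+4\max(c_2,0)|\phi_4|^2,\qquad \mu_a=c_0+c_1\lambda_a\ge0 .
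\end{equation}
The associated Bogoliubov frequencies, occupation numbers and zero-point energies are
\begin{equation}
\nu_a(q)=\frac{|q|}{2}\sqrt{q^2+8\mu_a},\qquad
n_a(q)=\frac{q^2+4\mu_a}{4\nu_a(q)}-\frac12,\qquad
\kappa_a=\frac{(8\mu_a)^{3/2}}{12\pi}.
\end{equation}
Elementary integration gives
\begin{equation}
\int\frac{dq}{2\pi}\,q^2n_a(q)=\kappa_a=-\int\frac{dq}{4\pi}\Big[\nu_a(q)-\frac{q^2}2-2\mu_a\Big].\label{kap}
\end{equation}

A frame is \emph{optimal} if it maximizes $\kappa=\sum_a\kappa_a$. The optimal values are
\begin{equation}
(\lambda_1,\lambda_2,\lambda_3)=
\begin{cases}
(3,3,0), & c_1\ge0,\ c_2\le0\quad\text{(uniaxial)},\\
(4,1,1), & c_2<4c_1<0\quad\text{(biaxial)},\\
(2,2,2), & c_1>0,\ c_2>0\quad\text{(cyclic)}.
\end{cases}\label{cases}
\end{equation}
The last line follows from Eq.~\eqref{lam}. For the others, note that $(c_0+c_1\lambda)^{3/2}$ is convex and its third derivative has the sign of $-c_1$. If $c_1>0$, it lies below the convex parabola that meets it at $0$ and touches it at $3$. If $c_1<0$, it lies below the one that meets it at $4$ and touches it at $1$. Summing over $a$ and using Eq.~\eqref{lam} proves Eq.~\eqref{cases}, with uniqueness up to permutations. For $c_1=0$ all frames are optimal and give the same results below. The same selection of nematic states is known for condensates~\cite{Song,Turner}.

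Our method has two steps. We first find how the ground state deviates from permutation symmetry. An exact equation of motion then converts this static information into spectral weight.

\section{Static correlations}
Let $\Pi_I$ project onto the permutation-symmetric states of an interval $I$. We call a local operator $Y$ a \emph{gradient operator} if $Y\Pi_I=0$ for some $I$ containing its support.

Given a frame, let $\Psi$ be the product state with $\psi$ on every site, and let $|v\rangle_j$ be $\Psi$ with $v$ substituted at site $j$. A site in a state orthogonal to $\psi$ carries a magnon. Put $\chi_a=\sum_jj\,|e_a\rangle_j$. For a gradient operator, $Y\chi_a$ is a finite sum.

We also need slowly varying operators. Let $T^s$ be an orthonormal Hermitian basis of one-site operators, so that $\sum_sT^s\otimes T^s=\mathcal P$. For smooth compactly supported functions $f$ and $h$, define
\begin{equation}
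\bar T(f)=\eta\sum_jf(\eta j)T_j,\qquad
G_j(h)=-\eta^{-1/2}\sum_sT^s_j\,\bar T^s(h'),\qquad
\hat h(q)=\int h(x)e^{iqx}dx .
\end{equation}
We assign a \emph{symbol} $x_a(q)$ to three kinds of operators, where $Y$ is any gradient operator:
\begin{equation}
\begin{array}{lll}
\text{(i)} & X=\eta^{-3/2}Y, & x_a(q)=Y\chi_a;\\[2pt]
\text{(ii)} & X=S^\gamma_jG_j(h), & x_a(q)=\hat h(q)\,|S^\gamma e_a\rangle_j;\\[2pt]
\text{(iii)} & X=\eta^{-3/2}\bar T(f)Y\ \text{ with }\int f=0,\qquad & x_a(q)=0 .
\end{array}\label{symbols}
\end{equation}
Objects with a spin index $\gamma$ are treated as triples, with a scalar product that includes $\frac13\sum_\gamma$.

\medskip\noindent\textbf{Proposition.} \emph{As $g\to0$, $E/g^{3/2}\to-\max\kappa$. If $X$ is a fixed linear combination of the operators \eqref{symbols}, or a triple of such combinations, then}
\begin{equation}
\|X\Omega\|^2\longrightarrow z:=\sum_{a=1}^4\int\frac{dq}{2\pi}\,q^2n_a(q)\,\|x_a(q)\|^2,\label{prop}
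\end{equation}
\emph{provided that $z$ takes the same value in all optimal frames.}\medskip

The proof is given in the Appendix. Scalar products follow by polarization. In all our applications $z$ depends only on the $\lambda_a$ and takes one value on the optimal frames. For example, $Y=p_{0r}$ gives $\av{1-\mathcal P_{0r}}\sim\kappa r^2g^{3/2}$ at fixed $r$. The ground state thus looks locally like a product state with a weak fluctuating twist.

\section{Dynamic spin structure factor}
The dynamic structure factor is the positive measure defined by
\begin{equation}
\frac13\sum_\gamma\av{S_j^\gamma(t)S_0^\gamma}=\int\frac{dk}{2\pi}\int d\omega\;e^{ikj-i\omega t}S(k,\omega).
\end{equation}
For a rotation-invariant ground state this is the function computed in Ref.~\cite{Lange}. Put $\omega_k=1-\cos k$ and, with the values \eqref{cases},
\begin{equation}
\alpha=\sum_{a=1}^4\Big(2-\frac{\lambda_a}3\Big)\kappa_a,\qquad
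\beta=\sum_{a=1}^4\Big(1+\frac{\lambda_a}6\Big)\kappa_a .
\end{equation}
We also define the normalized two-magnon density
\begin{equation}
\rho_k(\omega)=\frac{\omega_k}{2}\,\delta\Big(\omega-\frac{\omega_k}2\Big)
+\frac{\sqrt{4\cos^2(k/2)-(\omega-2)^2}}{\pi(2\omega-\omega_k)},\label{rho}
\end{equation}
where the square root is set to zero when its argument is negative.

\medskip\noindent\textbf{Theorem.} \emph{As $g\to0$,}
\begin{align}
S(k,\omega)&\longrightarrow2\,\delta(\omega-\omega_k),\label{Ta}\\
g^{-3/2}(\omega-\omega_k)^2S(k,\omega)&\longrightarrow\alpha\sin^2k\;\delta(\omega-\omega_k)+2\beta\,\omega_k\,\rho_k(\omega),\label{Tb}\\
y^2S(k,\omega_k+\sqrt g\,y)&\longrightarrow\frac{y^2}{2\pi|\sin k|}\sum_{a=1}^4\Big(2-\frac{\lambda_a}3\Big)n_a\Big(\frac{y}{\sin k}\Big).\label{Tc}
\end{align}
\emph{The first two limits hold against bounded continuous functions of $(k,\omega)$. The third holds against compactly supported continuous functions of $(k,y)$.}\medskip

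In particular, away from the line,
\begin{equation}
g^{-3/2}S(k,\omega)\longrightarrow4\beta\,\delta\Big(\omega-\frac{\omega_k}2\Big)
+\frac{2\beta\,\omega_k\sqrt{4\cos^2(k/2)-(\omega-2)^2}}{\pi(\omega-\omega_k)^2(2\omega-\omega_k)} .\label{off}
\end{equation}
The first term is a satellite with momentum-independent weight $4\beta g^{3/2}$. The second moment of the spectrum about $\omega_k$ is $(\alpha\sin^2k+2\beta\omega_k)g^{3/2}$ to leading order. Equation~\eqref{Tc} resolves the $\alpha$ term into symmetric wings. They behave as $1/|y|$ at small $y$ and as $1/y^4$ at large $y$.

\medskip\noindent\emph{Proof.} The measure $S\,dk\,d\omega/2\pi$ is the joint spectral measure of $(K,H)$ in the triple $\sigma=S_0^\gamma\Omega$. We suppress $\gamma$ and set $D=H-1+\cos K$.

For a one-site operator $T$, the projector $p_j$ commutes with $T_j+T_{j+1}$, while $p_j(T_{j+1}-T_j)=(T_{j+1}-T_j)(1-p_j)$. Therefore
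\begin{equation}
[H_0,T_j]=T_j-\tfrac12(T_{j+1}+T_{j-1})+A^T_j-A^T_{j-1},\qquad A^T_j=(T_{j+1}-T_j)p_j .\label{eom}
\end{equation}
It follows that
\begin{equation}
\theta:=\eta^{-3/2}D\sigma=\eta^{-3/2}Y\Omega+O(\eta^{1/2}),\qquad Y=A_0^S-A^S_{-1},
\end{equation}
and $Y$ is a gradient operator. The left side of Eq.~\eqref{Tb} describes the spectral measure of $\theta$.

\emph{The line.} Since $E\le0$, we have $\av{p_j}\to0$ and $\av{w_{0,1}}\le0$. Every weak limit of ground states is thus supported on the range of each $\Pi_I$. By the de Finetti theorem stated in the Appendix, its two-site marginals are a mixture of states $\psi\otimes\psi$. These must have $V(\psi)=0$ and hence $\av{\mathbf S}_\psi=0$. Thus $\av{\mathbf S_j\cdot\mathbf S_0}\to6\delta_{j0}$. Together with $D\sigma\to0$, this proves Eq.~\eqref{Ta}.

\emph{Continuum and satellite.} Let $Y_n$ be the $n$-fold commutator of $H_0$ with $Y$. It is again a gradient operator, and
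\[
H^n\theta=\eta^{-3/2}Y_n\Omega+O(\eta^{1/2})
\]
for each fixed $n$. The linear profile satisfies $H_0\chi_a=0$, and translating it only adds a symmetric state. The symbol of the $j$th translate of $\eta^{-3/2}Y_n$ is therefore $U^jH_0^nY\chi_a$. The Proposition now gives
\begin{equation}
\av{\theta,U^jH^n\theta}\longrightarrow\sum_a\kappa_a\av{Y\chi_a,\,U^jH_0^n\,Y\chi_a}.\label{mom}
\end{equation}

From $p_0\chi_a=\frac12(|e_a\rangle_1-|e_a\rangle_0)$ we find
\begin{equation}
Y\chi_a=-i\sin K\,|Se_a\rangle_0-(1-e^{iK})\,\Xi_a,\qquad
\Xi_a=\tfrac12\big(S\psi\otimes e_a+e_a\otimes S\psi\big),\label{Ychi}
\end{equation}
where $\Xi_a$ occupies sites $0$ and $1$. The factor $\sin K$ removes the component of $Se_a$ along $\psi$. The remaining component has squared norm $2-\lambda_a/3$ after the average over $\gamma$. It is a single magnon with energy $\omega_k$ and yields the first term of Eq.~\eqref{Tb}.

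Since $S\psi\perp\psi$, the vector $\Xi_a$ contains exactly two magnons. Its averaged squared norm is $1+\lambda_a/6$. It is symmetric in the magnon flavors, so it evolves under $H_0$ like two reversed spins in the spin-$1/2$ ferromagnet. At total momentum $k$, the relative distance $r\ge1$ is governed by a tridiagonal matrix with diagonal $(1,2,2,\dots)$ and off-diagonal entries $-\cos(k/2)$. Its Green function at $r=1$ is
\[
\frac{2}{\omega+\sqrt{(\omega-2)^2-4\cos^2(k/2)}},
\]
with the root behaving as $\omega-2$ at infinity. The pole and the cut give Eq.~\eqref{rho}, and $|1-e^{ik}|^2=2\omega_k$.

The right side of Eq.~\eqref{mom} therefore consists of the moments of the limit in Eq.~\eqref{Tb}. That measure has compact support, so convergence of all moments implies Eq.~\eqref{Tb}.

\emph{The wings.} Let $\xi(h)=S_0G_0(h)\Omega$. We claim that
\begin{equation}
\eta^{-1}D\,\xi(h)=i\sin K\,\xi(h')+o(1)\label{transport}
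\end{equation}
in norm. The vector $\xi(h)$ is $\eta^{-1/2}$ times a sum of terms $R_0\bar T(f)\Omega$, with a one-site operator $R$ and $f=h'$. Apply $H$ to such a term and use Eq.~\eqref{eom}. There are four contributions.
\begin{enumerate}
\item The commutator with $g\sum_jw_{j,j+1}$ is $O(\eta^2)$.
\item Summation by parts gives $[H_0,\bar T(f)]\Omega=O(\eta^2)$, since $\|A^T_j\Omega\|=O(\eta^{3/2})$.
\item We have $\|[p_j,\bar T(f)]\|=O(\eta^2)$. Case (iii) of the Proposition thus gives $A^R_j\bar T(f)\Omega=o(\eta^{3/2})$ for $j=0,-1$.
\item Translation invariance gives $R_{\pm1}\bar T(f)\Omega=U^{\pm1}R_0[\bar T(f)\pm\eta\bar T(f')]\Omega+O(\eta^2)$.
\end{enumerate}
Together they prove Eq.~\eqref{transport}.

Now put $\theta_h=-i\sin K\,\xi(h)$ and
\begin{equation}
dM=\frac{dk}{2\pi}\frac{dq}{2\pi}\,\sin^2k\sum_a\Big(2-\frac{\lambda_a}3\Big)q^2n_a(q).
\end{equation}
This measure has total mass $\alpha/2$. We have $U^j\xi(h)=S_jG_j(h)\Omega+O(\eta^{1/2})$ for fixed $j$. By the Proposition, the linear map $\mathcal J:e^{-ijk}\hat h(q)\mapsto U^j\theta_h$ asymptotically preserves the scalar product of $L^2(M)$.

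Equation~\eqref{transport} says that $\eta^{-1}D\mathcal JF-\mathcal J(q\sin k\,F)\to0$ for every $F$ in the domain of $\mathcal J$. For nonreal $\zeta$ it follows that
\[
(\eta^{-1}D-\zeta)^{-1}\mathcal J\big[(q\sin k-\zeta)F\big]-\mathcal JF\to0 .
\]
The domain is dense in $L^2((1+q^2)M)$, so the functions in square brackets are dense in $L^2(M)$. Hence the matrix elements of the resolvents converge. The spectral measure of $(K,D/\eta)$ in $\theta_h$ therefore tends to the image of $|\hat h|^2M$ under $(k,q)\mapsto(k,q\sin k)$.

It remains to compare $\theta_h$ with $\theta$. Let $P_b$ be the spectral projector for $|D|\le b$. Then $(1-P_b)\theta_h\to0$, and Eq.~\eqref{Ychi} gives $\av{\theta,\theta_h}\to\int\hat h\,dM$. By Eq.~\eqref{Tb}, $\limsup\|P_b\theta\|^2\le\alpha/2+r_b$, where $r_b\to0$ as $b\to0$. Consequently,
\begin{equation}
\limsup_{\eta\to0}\|P_b\theta-\theta_h\|^2\le\int|1-\hat h|^2dM+r_b .
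\end{equation}
For small $\eta$, a compactly supported function of $D/\eta$ sees only $P_b\theta$. Let $b\to0$, and let $h$ approach a delta function. The measure $y^2S(k,\omega_k+\eta y)\,dk\,dy/2\pi$ then converges to the image of $M$, which is Eq.~\eqref{Tc}. \hfill$\square$

\subsection{Dimerized phase}
The simulations of Ref.~\cite{Lange} follow the line $\epsilon_2=\epsilon_4$. Here we may take $(c_1,c_2)=(0,-1)$, so that $\epsilon_2/\epsilon_0=(1-g)/(1+4g)$. All $\mu_a$ equal one, and
\begin{equation}
\alpha=\frac{8\sqrt2}{\pi},\qquad \beta=\frac{20\sqrt2}{3\pi}.
\end{equation}
The satellite has weight $12.0\,g^{3/2}$, compared with a total of $2$. Equation~\eqref{Ychi} shows its origin. In a twisted background the spin operator can create two adjacent magnons, and these can bind.

For $\epsilon_2/\epsilon_0=2/3$, the leading term assigns $16\%$ of the weight to the satellite. This suggests that the background seen below the line in Ref.~\cite{Lange} is largely the satellite, broadened at finite $g$. That identification is an extrapolation, since the Theorem does not determine the width of the satellite.

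\subsection{Trimerized phase}
Throughout the cyclic sector,
\begin{equation}
\alpha=\beta=\frac{64}{3\pi}\,c_1^{3/2},
\end{equation}
independently of $c_2$. The line $\epsilon_0=\epsilon_4$ studied in Ref.~\cite{Lange} corresponds to $(c_1,c_2)=(1,2)$ and $\epsilon_0/\epsilon_2=(1-4g)/(1+3g)$.

The trimerized phase is expected to have gapless modes at $k=\pm2\pi/3$~\cite{Chen2}. At these momenta the line lies at $\omega=3/2$, the continuum covers $1\le\omega\le3$, and the satellite lies at $3/4$. By Eq.~\eqref{off}, any closed region strictly below the satellite has weight $o(g^{3/2})$. The soft modes are therefore asymptotically weaker than the wings, the continuum and the satellite. This accounts for their invisibility near the SU(5) point.

\subsection{Relation to experiments}
The ratios $\epsilon_0:\epsilon_2:\epsilon_4\approx0.36:0.34:0.30$ used in Ref.~\cite{Lange} for $^{87}$Rb give $gc_1\approx0.018$ and $gc_2\approx0$. These atoms lie close to the boundary between the cyclic and uniaxial sectors. The two leading-order formulas give satellite fractions $2\beta g^{3/2}$ of about $3\%$ and $4\%$, respectively. The zone boundary is the natural place to search. There the wings and the continuum collapse, and the satellite supplies the entire leading second moment.

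For $^{23}$Na, the ratios $0.43:0.33:0.24$ give a fraction of about $27\%$, so higher orders will matter. A large fraction agrees qualitatively with the substantial weight found below the line for this atom~\cite{Lange}.

\section{Conclusion}
We have proved that the spin response near the SU(5) point concentrates on a single line, and we have determined the leading weight outside that line. It consists of wings on the frequency scale $\sqrt g$, a two-magnon continuum, and a satellite at half the frequency. The nematic and cyclic states fix the coefficients, although only local order is needed.

The limits are statements about measures, and the proof gives no rate of convergence. It also does not decide whether the chain is gapped or dimerized at small $g$. Explicit error bounds and the internal shape of the satellite remain open.

\appendix
\section{Proof of the Proposition}
We compare the chain in a large box with a Bose field of excitations, as in Ref.~\cite{LNSS}. The use of the ferromagnetic gap in boxes follows Refs.~\cite{CGS,NS}. Constants $C$ may depend on $c_1$, $c_2$ and $X$, but not on $\eta$ or on the box length $L$.

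\subsection{Operator bounds}
Let $I$ be an interval of $m$ sites, and let $H_I$ be the sum of $p_j$ over its bonds. For $i,j\in I$,
\begin{equation}
p_{ij}\le4|i-j|H_{[i,j]},\qquad 1-\Pi_I\le4m^2H_I .\label{gap}
\end{equation}
For the first bound, write $\mathcal P_{ij}$ as a product of adjacent exchanges in which each bond occurs at most twice. Then apply the triangle and Cauchy--Schwarz inequalities. The second bound follows because $\sum_{i<j}p_{ij}\ge(m/2)(1-\Pi_I)$, by the content formula for the sum of all transpositions.

For real numbers $f_j$ we also have the identity
\begin{equation}
\sum_s\Big(\sum_jf_jT^s_j\Big)^2=\Big(\sum_jf_j\Big)^2+4\sum_jf_j^2-2\sum_{i\ne j}f_if_jp_{ij}.\label{cas}
\end{equation}

We use the following finite de Finetti theorem (Ref.~\cite{CKMR}, Theorem II.7, and Theorem II.2 with its proof). The two-site marginal of a permutation-invariant state on $I$ lies within $C/m$ in trace norm of a mixture of states $\varrho\otimes\varrho$. If the state is supported on the range of $\Pi_I$, one may take $\varrho=|\psi\rangle\langle\psi|$, with $\psi$ distributed as the outcome of the measurement
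\begin{equation}
\binom{m+4}{4}|\psi\rangle\langle\psi|^{\otimes m}\,d\psi .\label{povm}
\end{equation}

Let $\varrho$ have eigenvalues $r_i$ and eigenvectors $v_i$. Since $w\mathcal P=w$, the quantity $2\tr(w\,\varrho\otimes\varrho)$ equals $\sum_ir_i^2V(v_i)$ plus the average of $V(\sum_i\sqrt{r_i}e^{i\vartheta_i}v_i)$ over the phases. It is thus nonnegative. The average $\bar w_I$ of $w_{ij}$ over all pairs in $I$ consequently satisfies
\begin{equation}
m\,\bar w_I\ge-C .\label{wpos}
\end{equation}

Take a box of $N$ sites, with $N$ a power of two and $\eta N\to L\ge1$. Along subsequences, $L$ can be chosen arbitrarily large. Let $\mathcal K=\eta^{-2}H_{\rm box}$, where $H_{\rm box}$ is $H_I$ for this box. For dyadic $m\ge2$, let $W_m=\sum_Im\bar w_I$, summed over a partition into blocks of length $m$. Then
\begin{equation}
\av{\mathcal K+W_2}\le NE/\eta^2.\label{boxE}
\end{equation}
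We claim that
\begin{equation}
\pm(W_2-W_m)\le C\sqrt{\eta m}\,(L+\mathcal K)\qquad\text{for }\eta m\le1 .\label{block}
\end{equation}

To prove this, diagonalize $w=\sum_s\zeta_sT^s\otimes T^s$. Let $B=I\cup I'$ consist of two adjacent blocks of length $r$, and put $T_I=\sum_{j\in I}T_j$. Counting pairs gives
\[
R_B:=r\bar w_I+r\bar w_{I'}-2r\bar w_B=\frac1{2r-1}\sum_s\zeta_s(T^s_I-T^s_{I'})^2+O(1).
\]
Equations~\eqref{gap} and \eqref{cas} imply $\pm R_B\le C(1+r^2H_B)$. Moreover, $\Pi_BR_B\Pi_B=0$. Split a vector with $\Pi_B$ and $1-\Pi_B$, and use Eq.~\eqref{gap} again. In any state this gives
\[
|\av{R_B}|\le C\big(\sqrt{r^2\av{H_B}}+r^2\av{H_B}\big).
\]
Summing over $B$ bounds $\pm(W_r-W_{2r})$ by $C\sqrt{\eta r}(L+\mathcal K)$. A sum over dyadic $r<m$ proves Eq.~\eqref{block}.

With $\eta m$ of order a small constant, Eqs.~\eqref{wpos} and \eqref{block} give $\mathcal K+W_2\ge\mathcal K/2-CL$. Combining this with $E\le0$ and Eqs.~\eqref{boxE} and \eqref{block}, we obtain for the ground state
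\begin{equation}
\av{p_j}\le C\eta^3,\qquad \av{\bar w_I}\le C\eta\quad\text{for dyadic }|I|\le1/\eta .\label{apriori}
\end{equation}

Finally, let $Z$ be $\eta$ times the sum of all translates of $X^\dagger X$ that fit into the box. Equations~\eqref{gap} and \eqref{cas} give
\begin{equation}
0\le Z\le C(L+\mathcal K).\label{Zb}
\end{equation}
For $|t|$ small, the operator $O=\mathcal K+W_2+tZ$ therefore satisfies $O\ge\mathcal K/4-CL$. The quantities $E/\eta^3$ and $\|X\Omega\|^2$ are bounded, and we may work along a sequence on which both converge.

\subsection{Reduction to finitely many magnons}
Choose a reference block $I$ next to the box, of dyadic length $m$ with $b/2<\eta m\le b\le1$. Perform the measurement \eqref{povm} on it, with $1-\Pi_I$ as a failure outcome. By Eqs.~\eqref{gap} and \eqref{apriori}, failure has probability at most $Cb^3$. By the de Finetti theorem and Eqs.~\eqref{wpos} and \eqref{apriori}, the mean of $V(\psi)$ is at most $C\eta/b$.

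For a site $j$ in the box, Schur's lemma gives
\[
\binom{m+4}{4}\int d\psi\,|\psi\rangle\langle\psi|^{\otimes m}\otimes\big(1-|\psi\rangle\langle\psi|\big)_j
=\frac{4+2\sum_{i\in I}p_{ij}}{m+5}\,\Pi_I .
\]
Its expectation is $O(\eta)$ at fixed $L$ and $b$. The number $\mathcal N$ of magnons in the box, counted relative to the outcome $\psi$, thus has a mean bounded independently of $\eta$.

Condition on success and decompose the conditional states of the box into pure states. Recall that $O\ge-CL$ and $\av O\le CL$. Choosing first $b$ and then $\varepsilon>0$ small, depending on $L$ but not on $\eta$, we obtain an outcome $\psi_\eta$ and a unit vector $\Phi_\eta$ with
\begin{equation}
\av{\Phi_\eta,(O+\varepsilon\mathcal N)\Phi_\eta}+\varepsilon V(\psi_\eta)/\eta\le\av O+1 .\label{select}
\end{equation}
In these vectors $\mathcal K$ and $\mathcal N$ have bounded expectations. Also $V(\psi_\eta)=O(\eta)$, and $\nabla V(\psi_\eta)=O(\eta^{1/2})$ because $V$ is smooth and nonnegative.

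Pass to a subsequence along which $\psi_\eta$ and a basis of $\psi_\eta^\perp$ converge to a frame. We may assume that $V/\eta$, $\nabla V/\eta^{1/2}$ and the bounded expectations used below converge too.

\subsection{Continuum limit}
Divide $[0,L]$ into $N$ cells. Identify a magnon at site $j$ with a boson in the normalized indicator function of the $j$th cell. This embeds the box into the Fock space of four fields $\phi_a(x)$.

The vectors $\Phi_\eta$ are precompact in norm. Indeed, divide the box into $2^r$ equal blocks. By Eq.~\eqref{gap}, the weight outside the range of $\prod_I\Pi_I$ is at most $CL^24^{-r}\av{\Phi_\eta,\mathcal K\Phi_\eta}$. The weight at large $\mathcal N$ is uniformly small. What remains is spanned by finitely many states with given block occupation numbers, each of which converges in Fock space. We may therefore assume that $\Phi_\eta\to\Phi$.

Let $\Theta$ be a finite combination of finite-particle states in the modes $\cos(q_lx)$, where $q_l=\pi l/L$ and $l\ge0$. Let $\Theta_\eta$ be its normalized-cell discretization, sampled at the midpoints of distinct cells. We need three limits.

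\emph{Kinetic energy.} We have $\mathcal K\Theta_\eta\to\mathsf K\Theta$ in norm, where $\mathsf K=\frac12\sum_a\int\phi_a'^\dagger\phi_a'\,dx$. The sampled cosines are exact one-magnon eigenfunctions. For products, the only error arises when two magnons are adjacent, and it is a product of two discrete gradients. It is $O(1)$ after multiplication by $\eta^{-2}$ and affects a fraction $O(\eta)$ of the configurations.

\emph{Potential energy.} A matrix element of $w$ that creates and annihilates $r$ magnons in total contributes $O(\eta^{r/2})$ per pair of sites. Only $r\le2$ survives, so
\begin{equation}
\av{\Theta_\eta,W_2\Theta_\eta}\to\mathsf W(\Theta),\qquad \mathsf W=\int_0^L{:}V_2(\phi(x)){:}\,dx+\mathsf R .
\end{equation}
Here $\mathsf R$ comes from $V(\psi_\eta)$ and its gradient. It is a constant plus a term linear in the modes $l=0$.

For $\eta m\to b=L/2^r$, we even have $W_m\Theta_\eta\to\mathsf W_b\Theta$ in norm. This is because $m^{-1/2}\sum_{j\in I}|e_a\rangle\langle\psi|_j$ converges to the creation operator of the block mode. The form $\mathsf W_b$ is obtained from $\mathsf W$ by replacing the fields with their block averages, except in the direct term, where the magnon stays on its site. In particular, $\mathsf W_b(\Theta)\to\mathsf W(\Theta)$ as $b\to0$. Also, $\mathsf W_L$ agrees with $\mathsf W$ on states containing only $l=0$ bosons. By Eq.~\eqref{wpos}, the $l=0$ part of $\mathsf W$ is thus at least $-C$.

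\emph{The observable.} We have $\av{\Theta_\eta,Z\Theta_\eta}\to\mathsf Z(\Theta)=\int\|\mathsf X(x)\Theta\|^2dx$, where the integral omits boundary intervals of length $O(1)$. The operator $\mathsf X(x)$ is the corresponding combination of
\begin{equation}
\text{(i)}\ \sum_aY\chi_a\otimes\phi_a'(x),\qquad
\text{(ii)}\ \sum_a|S^\gamma e_a\rangle_j\otimes\int h(y-x)\phi_a'(y)\,dy,\qquad
\text{(iii)}\ 0 .\label{X}
\end{equation}
The first factor describes a fixed lattice window, and the second describes the bosons outside it.

For (i), expand the wave function in the positions of the magnons inside the window. The constant term is symmetric and is annihilated by $Y$. The linear term with one magnon has order $\eta^{3/2}$ and gives Eq.~\eqref{X}. All other terms are $O(\eta^2)$.

For (ii), $\eta^{-1/2}\bar T(h')$ converges to $\sum_a\int h'\,(\av{\psi,Te_a}\phi_a+\av{e_a,T\psi}\phi_a^\dagger)$. Site $j$ is in the state $\psi$ up to a norm error $O(\eta^{1/2})$. Now integrate by parts and use
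\[
\sum_sT^s\psi\,\av{\psi,T^se_a}=e_a,\qquad \sum_sT^s\psi\,\av{e_a,T^s\psi}=0 .
\]
For (iii), $\bar T(f)$ is $O(\eta^{1/2})$ on states with a bounded magnon number.

We now transfer these limits to $\Phi_\eta$. The kinetic limit gives
\[
\av{\Phi_\eta-\Theta_\eta,\mathcal K(\Phi_\eta-\Theta_\eta)}\to\Delta_0+\mathsf K(\Phi-\Theta),\qquad
\Delta_0:=\lim\av{\Phi_\eta,\mathcal K\Phi_\eta}-\mathsf K(\Phi)\ge0 .
\]
The vectors $\Theta$ are dense in the form norm of $\mathsf K+\mathcal N+1$. Approximate $\Phi$ by them and apply Eq.~\eqref{Zb} and the triangle inequality. This gives
\begin{equation}
\Big|\lim\av{\Phi_\eta,Z\Phi_\eta}^{1/2}-\mathsf Z(\Phi)^{1/2}\Big|\le C\Delta_0^{1/2}.\label{Zlim}
\end{equation}
Next, $W_m+CL/b$ is positive. Expanding its expectation in $\Phi_\eta-\Theta_\eta$ shows that $\liminf\av{\Phi_\eta,W_m\Phi_\eta}\ge\mathsf W_b(\Phi)$. The bound \eqref{block} also holds for the limiting forms, so $b\to0$ yields
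\begin{equation}
\liminf\av{\Phi_\eta,W_2\Phi_\eta}\ge\mathsf W(\Phi).\label{Wlim}
\end{equation}

\subsection{Comparison of energies}
Drop the nonnegative $|\phi_4|^2$ term of $V_2$, and bound the $l=0$ part by $-C$. Each remaining mode is diagonalized by $\phi_{al}=u_{al}d_{al}-v_{al}d_{al}^\dagger$, with $v_{al}^2=n_a(q_l)=u_{al}^2-1$. The last integrand in Eq.~\eqref{kap} is bounded and monotone in $|q|$, so its Riemann sum has error $O(1)$. Hence
\begin{equation}
\mathsf K+\mathsf W\ge-\kappa L-C+\mathsf B,\qquad \mathsf B=\sum_{a,\,l\ge1}\nu_a(q_l)\,d_{al}^\dagger d_{al}.\label{bog}
\end{equation}

In terms of the symbols,
\[
\mathsf X(x)=\frac{i}{\sqrt{2L}}\sum_{a,\,l\ge1}q_l\big[x_a(q_l)e^{iq_lx}-x_a(-q_l)e^{-iq_lx}\big]\otimes\phi_{al}.
\]
The symbols are bounded, the exponentials are orthogonal on $[0,2L]$, and $q_l^2v_{al}^2\le q_l^2u_{al}^2\le2\nu_a(q_l)$. The part of $\mathsf X$ containing $d$ therefore has integrated squared norm at most $C\mathsf B(\Phi)$. After normal ordering, the part containing $d^\dagger$ has integrated squared norm $z_L+O(\mathsf B(\Phi))$.

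The commutator term $z_L$ is a Riemann sum for $Lz$, up to an $O(1)$ boundary error. Thus $z_L=Lz+o(L)$. This holds uniformly over frames, since $q^2n_a(q)\le C\min(|q|,q^{-2})$.

Put $\Delta=\Delta_0+\mathsf B(\Phi)$. Equations~\eqref{Zlim}--\eqref{bog} give, for small $|t|$,
\begin{align*}
\liminf\av{\Phi_\eta,O\Phi_\eta}&\ge-\kappa L-C+\Delta+tz_L-C|t|\big(\Delta+\sqrt{L\Delta}\big)\\
&\ge L\,(-\kappa+tz-Ct^2)-o(L).
\end{align*}
In the ground state, $\av Z=(L-O(1))\|X\Omega\|^2$. Insert Eqs.~\eqref{boxE} and \eqref{select}, divide by $L$, and let $L\to\infty$. We obtain
\begin{equation}
\lim\big(E/\eta^3+t\|X\Omega\|^2\big)\ge\min_{\rm frames}(-\kappa+tz)-Ct^2 .\label{lower}
\end{equation}

For the matching upper bound, fix an optimal frame and tile the chain with boxes. In each box use the normalized discretization of a finite-particle state built from finitely many modes $\sin(q_lx)$. The kinetic and potential expectations converge as above, now with $\mathsf R=0$. An end site carries a magnon with probability $O(\eta^3)$, so the bonds between boxes contribute $o(1)$ in the same units. The infimum of the limiting energy over such states is $-\kappa L+O(1)$; for $c_2>0$ the fourth flavor is left empty. Averaging over translations and letting $L\to\infty$ gives $\limsup E/\eta^3\le-\max\kappa$.

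Equation~\eqref{lower} at $t=0$ now proves the energy asymptotics. For $t\ne0$, subtract that limit and divide by $t$. As $t\to0^\pm$, compactness forces the minimizing frames to approach the optimal ones, on which $z$ is constant. The two signs give opposite inequalities, which prove Eq.~\eqref{prop}. \hfill$\square$

\end{document}
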